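# A short proof of attractor tracking in nonautonomous slow–fast systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longo, Obaya and Sanz proved a Tikhonov theorem for slow–fast systems that depend on the fast time. It says that solutions exist on a fixed slow interval, that their slow limits solve an averaged differential inclusion, and that the fast motion tracks an inflated pullback attractor. Their proof takes the first two assertions from a theorem of Artstein and obtains the third by an iterated comparison with frozen equations. We derive all three from one Arzelà–Ascoli lemma about the past of the fast motion. The same proof covers their version over the omega-limit set.

## 1. The theorem

Fix $x_0\in\mathbb R^n$, $y_0\in\mathbb R^m$ and $t_0>0$. We write the slow variable in the slow time $t$ and the fast variable in the fast time $\tau=t/\varepsilon$:

$$
\begin{aligned}
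\dot x_\varepsilon(t)&=f\big(x_\varepsilon(t),y_\varepsilon(t/\varepsilon)\big), & x_\varepsilon(0)&=x_0,\\
y_\varepsilon'(\tau)&=g\big(x_\varepsilon(\varepsilon\tau),y_\varepsilon(\tau),\tau\big), & y_\varepsilon(0)&=y_0 .
\end{aligned}\tag{1}
$$

Throughout we make Assumption 3.1 of [LOS], whose numbering we take from the arXiv version.

**(F)** $f$ is continuous and $|f(x,y)|\le a+b|x|$ for some $a,b>0$.

**(G)** For each compact $C\subset\mathbb R^{n+m}$, the map $g$ is bounded, uniformly continuous, and uniformly Lipschitz in $y$ on $C\times\mathbb R$.

### The frozen equations

Put $(g\cdot s)(x,y,\tau)=g(x,y,\tau+s)$. The hull $\mathcal H$ is the closure of $\{g\cdot s:s\in\mathbb R\}$ under locally uniform convergence. It is a compact metric space with metric $d$, the shift is a continuous flow on it, and its elements inherit the bounds in (G). Let $\Omega\subset\mathcal H$ be the omega-limit set of $g$. Products carry the maximum metric, and $B_R$ is the closed ball of radius $R$ about $0$ in $\mathbb R^m$.

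For $h\in\mathcal H$, let $\varphi(s,h,x,y)$ be the maximal solution of $v'=h(x,v,s)$, $v(0)=y$. By uniqueness and continuous dependence,

$$
\pi_s(h,x,y)=\big(h\cdot s,\;x,\;\varphi(s,h,x,y)\big)
$$

is a continuous local flow. These facts are classical [S].

We treat the two settings of [LOS] together:

- **Case A:** $P=Q=\mathcal H$.
- **Case B:** $P=\{g\cdot s:s\ge0\}\cup\Omega$ and $Q=\Omega$.

In both cases $Q\subset P$ are compact, $P$ is forward invariant, and $Q$ is invariant. Moreover, if $p_k\in P$ and $\tau_k\to\infty$, then all limit points of $p_k\cdot\tau_k$ lie in $Q$. The last hypothesis is uniform ultimate boundedness.

**(U)** For $h\in P$, all solutions $\varphi(s,h,x,y)$ exist for all $s\ge0$. For each compact $K\subset\mathbb R^n$ there is $c>0$ such that for each $\rho>0$ there is $S>0$ with

$$
|\varphi(s,h,x,y)|\le c\qquad(s\ge S,\ h\in P,\ x\in K,\ |y|\le\rho).
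$$

This is Assumption 3.3 of [LOS] in Case A and Assumption 5.2 in Case B. There the bound is imposed only for $h=g\cdot\sigma$, with $\sigma\in\mathbb R$ or $\sigma\ge0$ respectively. These translates are dense in $P$, so by continuity the conditions are the same. The hypothesis of Case A implies that of Case B.

### Attractors and measures

Define

$$
\begin{aligned}
A_{(h,x)}&=\{y:\ \varphi(\cdot,h,x,y)\text{ exists and is bounded on }(-\infty,0]\},\\
\mathbb A(Q,K)&=\{(h,x,y):\ h\in Q,\ x\in K,\ y\in A_{(h,x)}\}.
\end{aligned}
$$

For compact $K$, this is the usual description of the global attractor of $\pi$ on $Q\times K\times\mathbb R^m$; Lemma 1 recalls the proof. Thus the $A_{(h,x)}$ are the fibers of the pullback attractor in [LOS].

Let $\mathcal M(x)$ be the set of $y$-marginals of the $\pi$-invariant Borel probability measures on $\mathbb A(\Omega,\{x\})$. Given a compact $K_0\subset\mathbb R^n$, the inflated fibers are

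$$
A_{(h,x)}[\delta]=\bigcup\big\{A_{(h',x')}:\ (h',x')\in Q\times K_0,\ d(h,h')\le\delta,\ |x-x'|\le\delta\big\}.
$$

**Theorem** ([LOS, Theorems 4.2 and 5.9]). *Assume (F), (G) and (U). For all small $\varepsilon$, every solution of (1) extends to $0\le t\le t_0$. Moreover:*

**(i)** *Every sequence $\varepsilon_j\to0$ has a subsequence $\varepsilon_k\downarrow0$ along which $x_{\varepsilon_k}$ converges uniformly on $[0,t_0]$ to an absolutely continuous $\bar x$, with $\bar x(0)=x_0$ and*

$$
\dot{\bar x}(t)\in\Big\{\int f(\bar x(t),y)\,d\nu(y):\ \nu\in\mathcal M(\bar x(t))\Big\}\quad\text{for a.e. }t. \tag{2}
$$

**(ii)** *For such a subsequence, fix $r>0$ and let $K_0=\{\bar x(t)+x:\ t\in[0,t_0],\ |x|\le r\}$. For every $\delta>0$ there is $T>0$, depending only on $\delta$, $y_0$ and $P\times K_0$, with the following property.*

*In Case A, there is $k_0$ with $2T<t_0/\varepsilon_{k_0}$ such that*

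$$
\operatorname{dist}\big(y_{\varepsilon_k}(\tau),A_{(g\cdot\tau,\,\bar x(\varepsilon_k\tau))}[\delta]\big)\le\delta
\qquad(k\ge k_0,\ T\le\tau\le t_0/\varepsilon_k). \tag{3}
$$

*In Case B, there are $\tau_0>0$, $\tilde\delta\in(0,\delta]$ and $k_0$, with $\tau_0+2T<t_0/\varepsilon_{k_0}$, as follows. For every integer $i\ge0$ there is $h_i\in\Omega$ with $d(g\cdot(\tau_0+iT),h_i)<\tilde\delta$, and every such $h_i$ satisfies*

$$
\operatorname{dist}\big(y_{\varepsilon_k}(\tau),A_{(h_i\cdot(\tau-\tau_0-iT),\,\bar x(\varepsilon_k\tau))}[\delta]\big)\le\delta \tag{4}
$$

*whenever $k\ge k_0$, $\tau\le t_0/\varepsilon_k$ and $\tau-\tau_0-iT\in[T,2T]$.*

Solutions of (1) need not be unique. The theorem holds for any choice of them.

## 2. Previous work and what is new

Artstein and Vigodner [AV] described slow limits through invariant measures of the fast flow. Artstein [A1] extended this to nonautonomous fast equations. For autonomous systems, he also obtained topological convergence when the limit measure is supported on an asymptotically stable attractor [A2].

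The theorem above is due to Longo, Obaya and Sanz. Their proof has two parts.

1. Existence and (i) are imported from [A1, Theorem 5.3]. Its hypotheses are checked by a separate argument [LOS, Proposition 3.5 and Remarks 3.6]. The measures in (2) are identified by inspecting Artstein's proof.
2. Part (ii) uses uniform attraction by inflated fibers [LOS, Theorem 3.9], a Gronwall comparison with frozen equations [LOS, Lemma 4.1], and an induction over overlapping time intervals. The induction is redone for Case B with an additional approximation.

The 2026 extension to Carathéodory equations [LNOS] follows the same route. I know of no other proof of the theorem.

**The contribution of this paper is a proof that needs neither part.** We show that the past of a bounded fast motion, viewed from a late time, converges along a subsequence to a bounded backward solution of a frozen equation (Lemma 2). Such a solution lies in the attractor. The lemma is then used three times.

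| Assertion | Where Lemma 2 is applied |
|---|---|
| Boundedness and existence | At the first exit time from a ball |
| Tracking | At a time where tracking would fail |
| Slow inclusion | In one shrinking window at a point where $\bar x$ is differentiable |

There is no comparison estimate and no induction. The proof of (2) needs no Young measures, disintegration, or properties of set-valued maps. Beyond basic ODE theory, we use the Arzelà–Ascoli theorem, weak compactness of probability measures on a compact metric space, and almost everywhere differentiability of Lipschitz functions. We do not reprove the further content of [A1], namely its Carathéodory setting and statistical convergence, which is not part of the theorem.

The individual devices are classical. Limiting equations go back to Sell [S]. Limits of long orbit segments are standard in Conley index theory [C, R], and a version for frozen equations appears in [LOS, Proposition 3.5]. The invariance argument is that of Krylov and Bogolyubov [KB], whose use in singular perturbations goes back to [AV]. Localizing at a point of differentiability is in the spirit of the blow-up method [FM].

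## 3. The standard description of the attractor

This textbook fact is included to match our definitions with those of [LOS]. Only the compactness of $\mathbb A(Q,K)$ is used afterwards.

**Lemma 1.** *For compact $K$, the set $\mathbb A(Q,K)$ is compact and invariant, and it attracts the bounded subsets of $Q\times K\times\mathbb R^m$.*

*Proof.* Invariance is immediate from the definition. Put $D=Q\times K\times B_c$, with $c$ from (U). If $w\in\mathbb A(Q,K)$, apply (U) with $\rho$ a bound for its backward solution. This gives $\pi_{-s}w=\pi_S\pi_{-s-S}w\in D$ for all $s\ge0$. Conversely, a point whose backward orbit lies in $D$ belongs to $\mathbb A(Q,K)$. Hence $\mathbb A(Q,K)=\bigcap_{s\ge0}\pi_sD$, which is compact.

Let $(w_k)$ be bounded and $s_k\to\infty$. For each $s\ge0$, (U) shows that $\pi_{s_k}w_k=\pi_s\pi_{s_k-s}w_k$ eventually lies in the compact set $\pi_sD$. So this sequence is relatively compact and all its limit points lie in $\mathbb A(Q,K)$. This proves attraction. ∎

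## 4. The past of the fast motion

Fix a compact $K\subset\mathbb R^n$. An **$\eta$-path over $K$** is a curve

$$
z(\tau)=\big(p\cdot\tau,\ \xi(\tau),\ y(\tau)\big),
$$

defined on a compact interval starting at $0$, where $p\in P$, the function $\xi$ is $\eta$-Lipschitz with values in $K$, and

$$
y'(\tau)=p(\xi(\tau),y(\tau),\tau),\qquad y(0)=y_0 .
$$

**Lemma 2.** *Let $z_k(\tau)=(p_k\cdot\tau,\xi_k(\tau),y_k(\tau))$, $k\ge1$, be $\eta_k$-paths over $K$ on $[0,\tau_k]$. Suppose that $\eta_k\to0$ and that $|y_k|\le R$ for a fixed $R$. Then, along a subsequence, one of the following holds.*

*(a) $\tau_k\to\ell<\infty$, and $y_k(\tau_k)\to\varphi(\ell,p,x,y_0)$ for some $(p,x)\in P\times K$.*

*(b) $\tau_k\to\infty$, and there is $w\in\mathbb A(Q,K)$ such that $z_k(\tau_k-s)\to\pi_{-s}w$ for every $s\ge0$.*

*Proof.* Pass to a subsequence along which

$$
\tau_k\to\ell\in[0,\infty],\qquad p_k\to p,\qquad p_k\cdot\tau_k\to h,\qquad \xi_k(\tau_k)\to x .
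$$

Extend $y_k$ by the constant $y_0$ to negative times, and put $v_k(s)=y_k(\tau_k+s)$ for $s\le0$. These functions are bounded by $R$. They have a common Lipschitz constant, since $g$ is bounded on $K\times B_R\times\mathbb R$. By Arzelà–Ascoli we may assume that $v_k\to v$ locally uniformly on $(-\infty,0]$.

For $-\ell<s\le0$ and large $k$,

$$
v_k(0)-v_k(s)=\int_s^0(p_k\cdot\tau_k)\big(\xi_k(\tau_k+\sigma),v_k(\sigma),\sigma\big)\,d\sigma .
$$

Since $|\xi_k(\tau_k+\sigma)-\xi_k(\tau_k)|\le\eta_k|s|\to0$, the integrand converges uniformly to $h(x,v(\sigma),\sigma)$. Hence $v'=h(x,v,s)$ on $(-\ell,0]$.

If $\ell<\infty$, then $h=p\cdot\ell$ and $v(-\ell)=\lim v_k(-\tau_k)=y_0$, which gives (a). If $\ell=\infty$, then $h\in Q$ and $v$ is a bounded solution on $(-\infty,0]$. This gives (b) with $w=(h,x,v(0))$. ∎

**Proposition 3.**

*(a) There are $R,\eta_0>0$ such that every $\eta_0$-path over $K$ satisfies $|y|<R$ throughout its domain.*

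*(b) For every $\delta>0$ there are $T,\eta>0$ such that every $\eta$-path over $K$ satisfies $\operatorname{dist}(z(\tau),\mathbb A(Q,K))<\delta$ at all times $\tau\ge T$ in its domain.*

*The constants depend only on $P\times K$, $y_0$ and, in (b), $\delta$.*

*Proof.* (a) The values $\varphi(s,p,x,y_0)$, for $s\ge0$ and $(p,x)\in P\times K$, form a bounded set. Indeed, (U) bounds them for $s\ge S$, and continuity bounds them on $[0,S]\times P\times K$. Choose $R$ so that the open ball of radius $R$ contains these values and the $y$-projection of $\mathbb A(Q,K)$. In particular $|y_0|<R$.

If no $\eta_0$ works, then for each $k$ some $(1/k)$-path reaches $|y_k|=R$. Stop it at the first such time $\tau_k$. In either alternative of Lemma 2, a subsequence of $y_k(\tau_k)$ converges to a point of norm less than $R$. This contradicts $|y_k(\tau_k)|=R$.

(b) Otherwise there are $(1/k)$-paths $z_k$ and times $\tau_k\ge k$ with $\operatorname{dist}(z_k(\tau_k),\mathbb A(Q,K))\ge\delta$. By (a), $|y_k|<R$ for large $k$. Lemma 2(b) with $s=0$ then gives a subsequence of $z_k(\tau_k)$ converging to a point of $\mathbb A(Q,K)$, a contradiction. ∎

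## 5. Proof of the theorem

The existence assertion and (i) read the same in both cases, so we prove them under the weaker hypothesis of Case B.

### Existence

By (F), $|x_\varepsilon(t)|\le(|x_0|+at_0)e^{bt_0}$ as long as the solution exists and $t\le t_0$. Thus $x_\varepsilon$ stays in a closed ball $K$ and is $M$-Lipschitz, with $K$ and $M$ independent of $\varepsilon$. Consequently

$$
z_\varepsilon(\tau)=\big(g\cdot\tau,\ x_\varepsilon(\varepsilon\tau),\ y_\varepsilon(\tau)\big)
$$

is an $M\varepsilon$-path over $K$ on every interval $[0,\ell]\subset[0,t_0/\varepsilon]$ on which it exists. If $M\varepsilon\le\eta_0$, Proposition 3(a) keeps it in the compact set $X=P\times K\times B_R$. The solution therefore extends to $t=t_0$.

### Proof of (i)

By Arzelà–Ascoli there is a subsequence $\varepsilon_k\downarrow0$ along which $x_k:=x_{\varepsilon_k}$ converges uniformly to a Lipschitz function $\bar x$ with $\bar x(0)=x_0$. Write $z_k=z_{\varepsilon_k}$. It suffices to prove the inclusion in (2) at each $t\in(0,t_0)$ where $\bar x$ is differentiable.

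Fix such a $t$ and put

$$
\theta_k=\big(\varepsilon_k+\|x_k-\bar x\|_\infty\big)^{1/2},\qquad
I_k=\Big[\frac{t}{\varepsilon_k},\frac{t+\theta_k}{\varepsilon_k}\Big].
$$

Then

$$
\theta_k\to0,\qquad |I_k|=\theta_k/\varepsilon_k\to\infty,\qquad \|x_k-\bar x\|_\infty/\theta_k\to0. \tag{5}
$$

For large $k$, define a probability measure $\mu_k$ on $X$ by

$$
\int\psi\,d\mu_k=\frac1{|I_k|}\int_{I_k}\psi(z_k(\tau))\,d\tau .
$$

Pass to a subsequence along which $\mu_k\to\mu$ weakly. This subsequence may depend on $t$, which is harmless because $\bar x$ is already fixed. We check three properties of $\mu$.

*The mean of $f$.* By the slow equation and (5),

$$
\int f(x,y)\,d\mu
=\lim_k\frac{x_k(t+\theta_k)-x_k(t)}{\theta_k}
=\lim_k\frac{\bar x(t+\theta_k)-\bar x(t)}{\theta_k}
=\dot{\bar x}(t). \tag{6}
$$

*Support.* Uniformly for $\tau\in I_k$ we have $x_k(\varepsilon_k\tau)\to\bar x(t)$. Since $t/\varepsilon_k\to\infty$, Proposition 3(b) also gives $\operatorname{dist}(z_k(\tau),\mathbb A(\Omega,K))\to0$ uniformly on $I_k$. Hence $\mu$ is carried by $\mathbb A(\Omega,\{\bar x(t)\})$.

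*Invariance.* Fix $s>0$ and a bounded continuous function $\psi$ on $P\times K\times\mathbb R^m$. Then

$$
\max_{\tau\in I_k}\big|\psi(\pi_sz_k(\tau-s))-\psi(z_k(\tau))\big|\to0. \tag{7}
$$

Otherwise, along a subsequence, the difference would stay away from zero at some times $\tau_k\in I_k$. But by Lemma 2(b), both terms converge to the same value $\psi(w)$ along a further subsequence.

Now average the difference in (7) over $I_k$. Replacing $\tau-s$ by $\tau$ in the first term changes its average by at most $2s\|\psi\|_\infty/|I_k|$, which tends to zero. Therefore $\int\psi\circ\pi_s\,d\mu=\int\psi\,d\mu$, and $\mu$ is invariant.

The last two properties show that the $y$-marginal $\nu$ of $\mu$ belongs to $\mathcal M(\bar x(t))$. By (6), $\dot{\bar x}(t)=\int f(\bar x(t),y)\,d\nu(y)$. This proves (i).

### Proof of (ii)

We now work in either case. Take $T$ and $\eta$ from Proposition 3(b), applied to $K_0$ and $\delta/2$. Then $T$ has the stated dependence. Choose $k_0$ so that for all $k\ge k_0$,

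$$
M\varepsilon_k\le\eta,\qquad \|x_k-\bar x\|_\infty\le\min(r,\delta/2),\qquad 2T<t_0/\varepsilon_k .
$$

For these $k$, the curve $z_k$ is an $\eta$-path over $K_0$. So for each $\tau\in[T,t_0/\varepsilon_k]$ there are $(h,x)\in Q\times K_0$ and $y\in A_{(h,x)}$ with

$$
d(h,g\cdot\tau)<\delta/2,\qquad |x-\bar x(\varepsilon_k\tau)|<\delta,\qquad |y-y_{\varepsilon_k}(\tau)|<\delta/2 .
$$

By the definition of the inflated fibers,

$$
\operatorname{dist}\big(y_{\varepsilon_k}(\tau),A_{(q,\,\bar x(\varepsilon_k\tau))}[\delta]\big)\le\delta
\quad\text{for every }q\in Q\text{ with }d(q,g\cdot\tau)\le\delta/2. \tag{8}
$$

In Case A, take $q=g\cdot\tau$ to obtain (3).

In Case B, the shift is uniformly continuous on $[0,2T]\times\mathcal H$. Choose $\tilde\delta\in(0,\delta]$ so that $d(h,h')<\tilde\delta$ implies $d(h\cdot s,h'\cdot s)\le\delta/2$ for $0\le s\le2T$. Choose $\tau_0>0$ so that $\operatorname{dist}(g\cdot\tau,\Omega)<\tilde\delta$ for all $\tau\ge\tau_0$; then the $h_i$ exist. Increase $k_0$ so that $\tau_0+2T<t_0/\varepsilon_{k_0}$. Taking $q=h_i\cdot(\tau-\tau_0-iT)$ in (8) gives (4). ∎

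## References

[A1] Z. Artstein, Singularly perturbed ordinary differential equations with nonautonomous fast dynamics, *J. Dynam. Differential Equations* 11 (1999), 297–318.

[A2] Z. Artstein, On singularly perturbed ordinary differential equations with measure-valued limits, *Math. Bohem.* 127 (2002), 139–152.

[AV] Z. Artstein and A. Vigodner, Singularly perturbed ordinary differential equations with dynamic limits, *Proc. Roy. Soc. Edinburgh Sect. A* 126 (1996), 541–569.

[C] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS Regional Conference Series 38, American Mathematical Society, 1978.

[FM] I. Fonseca and S. Müller, Quasi-convex integrands and lower semicontinuity in $L^1$, *SIAM J. Math. Anal.* 23 (1992), 1081–1098.

[KB] N. Kryloff and N. Bogoliouboff, La théorie générale de la mesure dans son application à l'étude des systèmes dynamiques de la mécanique non linéaire, *Ann. of Math.* 38 (1937), 65–113.

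[LNOS] I. P. Longo, S. Novo, R. Obaya and A. M. Sanz, A new class of generalized ordinary differential equations with applications, arXiv:2601.11274 (2026).

[LOS] I. P. Longo, R. Obaya and A. M. Sanz, Tracking nonautonomous attractors in singularly perturbed systems of ODEs with dependence on the fast time, *J. Differential Equations* 414 (2025), 609–644; arXiv:2406.15086.

[R] K. P. Rybakowski, *The Homotopy Index and Partial Differential Equations*, Springer, 1987.

[S] G. R. Sell, Nonautonomous differential equations and topological dynamics I, II, *Trans. Amer. Math. Soc.* 127 (1967), 241–262, 263–283.
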